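\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpnn}{\R_+^{n\times n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{On strict visualizers, ranks of Kleene stars and acute sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
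\maketitle

\begin{abstract}
\noindent We study the strict visualization scalings of a nonnegative matrix
which can be built from the columns of its Kleene star. Sergeev, Schneider and
Butkovi\v{c} showed that positive linear and log-convex combinations of these
columns are strict visualizers. We obtain a converse by passing to $p$-norm
combinations, and we characterize the matrices for which linear combinations
suffice. If the cone of all strict visualizers has dimension $m$, then the least
possible dimension of the log-convex family is exactly $\lceil\log_2m\rceil+1$.
That of the linear family, which is the least rank of the Kleene star, is the
same or greater by one. Finding this rank is equivalent to a bilinear form of the
Danzer--Gr\"unbaum problem on acute sets. For that problem we prove the upper
bound $(1-c)2^d$ with an absolute constant $c>0$. This is new also for ordinary
acute sets in $\R^d$, where it answers a question of Gerencs\'er and Harangi.
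\end{abstract}

\section{Introduction}

This paper is concerned with the diagonal scalings which come from the columns of
a Kleene star, and with a problem of convex geometry which governs how many of
them there are. Let $A$ be a nonnegative matrix with maximum cycle geometric mean
$1$. A positive vector $x$ is a \textit{strict visualizer} of $A$ if
$x_i^{-1}a_{ij}x_j\leq 1$ for all $i,j$, with equality on the critical edges only.
Sergeev, Schneider and Butkovi\v{c} \cite[Theorems 3.3 and 3.7]{SSB} proved that
the strict visualizers form the relative interior of the cone of max algebraic
subeigenvectors, and that they include the positive linear combinations and, for
irreducible $A$, the positive log-convex combinations of the columns of the Kleene
star $A^*$. They also gave an example in which the cone has dimension $6$ while the
linear combinations fill only $5$ dimensions. Our aim is to turn their inclusion
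into a characterization and to find how large the loss of dimension can be, see
Theorems \ref{t:converse}, \ref{t:exhaust}, \ref{t:rank} and \ref{t:log}.

Section 2 fixes the notation and recalls what we need from \cite{SSB}.

In Section 3 we consider the family $W_p(A)$ of positive $p$-norm combinations of
the columns of $A^*$, where $p=1$ is the linear case and $p=0$ is the log-convex
case. We show that every strict visualizer lies in $W_p(A)$ for all $p$ beyond an
explicit and sharp threshold, and we decide when a single $p>0$ is enough.

Sections 4 and 5 contain the main work. Section 4 is geometric. It deals with
\textit{acute systems}, that is, families of pairs $(u_i,v_i)$ of vectors of $\R^d$
with $\ip{u_i-u_j}{v_k-v_j}>0$ for $i,k\neq j$. Theorem \ref{t:acute} shows that for
$d\geq2$ such a system has at most $(1-c)2^d$ members, where $c>0$ is absolute.
In Section 5 we show that acute systems and Kleene stars of small rank can be
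obtained from each other. Consequently, if the strict visualizers form a cone of
dimension $m\geq3$, then the least possible dimension $\rho(m)$ of $W_p(A)$, for any
$p>0$, satisfies
\begin{equation}
\label{e:main}
\Big\lceil\log_2\frac{m}{1-c}\Big\rceil+1\ \leq\ \rho(m)\ \leq\ \lceil\log_2(m-1)\rceil+2 .
\end{equation}
The two bounds never differ by more than one, and they agree on a set of integers
$m$ of positive lower density. For $p=0$ the least dimension is
$\lceil\log_2m\rceil+1$ for every $m$.

The acute systems with $u_i=v_i$ are the \textit{acute sets} of discrete geometry,
in which any three points form an acute triangle. For $d\geq2$, Danzer and
Gr\"unbaum \cite{DG} bounded their size by $2^d-1$, and Gerencs\'er and Harangi
\cite{GH-19} constructed acute sets of size $2^{d-1}+1$. Very recently the latter
authors \cite{GH-26} obtained the upper bound $2^d(1-c/(d\log(d+1)))$, and left open
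whether a constant factor can be gained. Theorem \ref{t:acute} shows that it can.

\section{Kleene stars and strict visualizers}

We work in max algebra, that is, over $\R_+$ with $a\oplus b=\max(a,b)$ and the
usual product. We write $[n]=\{1,\ldots,n\}$, we denote the standard unit vectors by
$e_i$ and the vector of ones by $\one$, and $|\cdot|$ is the Euclidean norm.

A matrix $A\in\Rpnn$ is viewed as a weighted digraph, in which the weight of a path
is the product of the weights of its edges. It is \textit{definite} if the greatest
geometric mean $\lambda(A)$ of a cycle is $1$. Any matrix with $\lambda(A)>0$ becomes
definite after division by $\lambda(A)$, so we treat definite matrices only. The edges
lying on cycles of weight $1$ are \textit{critical}. The \textit{Kleene star}
$A^*=(a^*_{ij})=I\oplus A\oplus\ldots\oplus A^{n-1}$, with max algebraic powers,
records the greatest weights of paths. It satisfies
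\begin{equation}
\label{e:star}
a^*_{ii}=1,\qquad a^*_{ij}a^*_{jk}\leq a^*_{ik}\qquad(i,j,k\in[n]),
\end{equation}
and a nonnegative matrix with these properties is definite and is its own Kleene star.

Two indices belong to the same \textit{class} if $a^*_{ij}a^*_{ji}=1$. Thus a class is
either a strongly connected component of the digraph of critical edges or a single
node which is on no critical edge. The number of classes is denoted by $m(A)$. The
\textit{subeigencone} of $A$ is
\[
V^*(A)=\{x\in\R_+^n\mid a_{ij}x_j\leq x_i\ \ \forall i,j\}=V^*(A^*),
\]
and the set of strict visualizers of $A$ is denoted by $S(A)$. The next theorem
collects Theorems 2.8, 3.3, 3.7, 4.4 and Propositions 3.2, 4.1 of \cite{SSB}, as far
as we use them.

\begin{theorem}
\label{t:ssb}
{\rm\cite{SSB}} Let $A\in\Rpnn$ be definite. Then
\begin{itemize}
\item[1.] $S(A)=\ri(V^*(A))$, and this convex cone has dimension $m(A)$;
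\item[2.] $S(A)$ contains the positive linear combinations of all columns of $A^*$
and, if $A$ is irreducible, their positive log-convex combinations;
\item[3.] each column of $A^*$ spans an extreme ray of the convex cone $V^*(A)$;
\item[4.] if $x\in S(A)$ and $X=\diag(x)$, then $X^{-1}A^*X$ is constant on each block
of the partition into classes, with value $1$ on the diagonal blocks and values less
than $1$ on the others.
\end{itemize}
\end{theorem}

The $m(A)\times m(A)$ matrix of the block values in part 4.\ will be denoted by $B_x$.
It is a Kleene star whose only critical edges are the loops, and it has the same
(linear algebraic) rank as $A^*$. Different choices of $x$ give diagonally similar
matrices $B_x$.

For $p>0$ let $A^{(p)}=(a_{ij}^p)$ be the Hadamard power of $A$, and define
\[
W_p(A)=\Big\{x\ \Big|\ x_i=\Big(\sum_k\gamma_k(a^*_{ik})^p\Big)^{1/p}\ \forall i,
\text{ for some }\gamma_1,\ldots,\gamma_n>0\Big\}.
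\]
This definition is suggested by the remark in \cite{SSB} that $V^*(A)$ is closed under
componentwise $p$-norms. If $A$ is irreducible, so that $A^*$ is positive, we also define
\[
W_0(A)=\Big\{x\ \Big|\ x_i=t\prod_k(a^*_{ik})^{\gamma_k}\ \forall i,
\text{ for some }t,\gamma_1,\ldots,\gamma_n>0\text{ with }\sum_k\gamma_k=1\Big\}.
\]
After taking $p$th powers, resp.\ logarithms, of the coordinates, these sets become
relatively open and convex, so their dimensions are well defined. In particular
\begin{equation}
\label{e:dim}
\dim W_p(A)=\rank\,(A^*)^{(p)}\qquad(p>0).
\end{equation}

The map $A\mapsto A^{(p)}$ is a bijection of the set of definite matrices. It preserves
the critical edges and commutes with the Kleene star, and $x\mapsto x^{(p)}$ maps $S(A)$
onto $S(A^{(p)})$ and $W_p(A)$ onto $W_1(A^{(p)})$. So questions about a fixed $p>0$ reduce
to $p=1$. By Theorem \ref{t:ssb} part 2.\ we have $W_p(A)\subseteq S(A)$ for all $p\geq0$.

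\section{Strict visualizers, columns and Hadamard powers}

We begin with a converse to Theorem \ref{t:ssb} part 2. The proof rests on diagonal
dominance of high Hadamard powers. This idea is not new: compare Leinster's result that
scattered metric spaces have positive weightings \cite[Proposition 2.4.17]{Lei}, and the
work of Johnson and Smith \cite{JS-08} on Hadamard powers of path product matrices.

\begin{theorem}
\label{t:converse}
Let $A\in\Rpnn$ be definite and let $m=m(A)$.
\begin{itemize}
\item[1.] Let $x\in S(A)$, and let $\tau\in[0,1)$ be such that $x_i^{-1}a_{ij}x_j\leq\tau$
for all noncritical edges $(i,j)$. If $p>0$ and $(m-1)\tau^p<1$, then $x\in W_p(A)$.
\item[2.] The following are equivalent: $x\in S(A)$; $x\in W_p(A)$ for some $p>0$;
$x\in W_p(A)$ for all sufficiently large $p$.
\end{itemize}
\end{theorem}
\begin{proof}
1.: A path between different classes contains a noncritical edge, so the off-diagonal
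entries of $B_x=(b_{\mu\nu})$ are at most $\tau$. Hence $B_x^{(p)}=I+R$, where $R$ is
nonnegative with row sums less than $1$. In ordinary matrix arithmetic, the vector
$g=\sum_{k\geq0}R^{2k}(\one-R\one)$ is positive and satisfies $(I+R)g=\one$. For $k$ in the
class $\nu$, of size $n_\nu$, put $\gamma_k=x_k^pg_\nu/n_\nu$. Then for $i$ in the class $\mu$
we get $\sum_k\gamma_k(a^*_{ik})^p=x_i^p\sum_\nu b_{\mu\nu}^pg_\nu=x_i^p$.

2.: Combine part 1.\ with the inclusion $W_p(A)\subseteq S(A)$.
\end{proof}

The condition in part 1.\ cannot be relaxed. Let $A=A^*$ be the $m\times m$ matrix with unit
diagonal, with $a_{1j}=\tau$ for $j>1$ and with zeros elsewhere. Then $\one\in S(A)$, and the
only coefficients which produce $\one$ are $\gamma_2=\ldots=\gamma_m=1$ and
$\gamma_1=1-(m-1)\tau^p$.

Next we ask when one exponent yields all strict visualizers. With $B_x=(b_{\mu\nu})$, call
a class $\nu\neq\mu$ a \textit{successor} of $\mu$ if $b_{\mu\nu}>0$ and
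$b_{\mu\nu}>b_{\mu\kappa}b_{\kappa\nu}$ for all $\kappa\neq\mu,\nu$. This relation does not
depend on $x$ and is not affected by Hadamard powers.

\begin{theorem}
\label{t:exhaust}
Let $A\in\Rpnn$ be definite and let $p>0$. Then $W_p(A)=S(A)$ if and only if every class has
at most one successor.
\end{theorem}
\begin{proof}
We may assume that $p=1$ and, after a diagonal similarity, that $\one\in S(A)$. Put
$B=B_\one$ and $m=m(A)$. The vectors of $V^*(A)$ are constant on the classes, so we identify
$V^*(A)$ with the full-dimensional pointed cone $V^*(B)\subseteq\R^m$. Then $W_1(A)$ is the
relative interior of the convex cone $K$ generated by the columns of $B$. Thus $W_1(A)=S(A)$
if and only if $K=V^*(B)$. The columns of $B$ span $m$ distinct extreme rays of $V^*(B)$, so
this holds if and only if $V^*(B)$ is simplicial, that is, has exactly $m$ facets.

We claim that $V^*(B)$ is defined by the inequalities
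\begin{equation}
\label{e:facets}
b_{\mu\nu}y_\nu\leq y_\mu\quad(\nu\text{ a successor of }\mu),\qquad
0\leq y_\mu\quad(\mu\text{ without successors}).
\end{equation}
Let $y$ satisfy \eqref{e:facets}. If its least coordinate $y_\mu$ were negative, then $\mu$
would have a successor $\nu$, and $y_\mu\geq b_{\mu\nu}y_\nu\geq b_{\mu\nu}y_\mu>y_\mu$. So
$y\geq0$. Now let $\mu\neq\nu$ and $b_{\mu\nu}>0$. Among the paths from $\mu$ to $\nu$ which
have weight $b_{\mu\nu}$ and use no loops there is one with the greatest number of edges,
since the off-diagonal entries of $B$ are less than $1$. Each edge of this path leads to a
successor, for otherwise it could be replaced by two edges. Hence $b_{\mu\nu}y_\nu\leq y_\mu$,
which proves the claim.

No inequality in \eqref{e:facets} is redundant. The one indexed by $(\mu,\nu)$ is the only
one violated by $B_{\cdot\nu}-\varepsilon e_\mu$ for small $\varepsilon>0$, and the one indexed
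by $\mu$ is the only one violated by $-e_\mu$. So the number of facets is
$\sum_\mu\max(1,s_\mu)$, where $s_\mu$ is the number of successors of $\mu$. It equals $m$ if and
only if all $s_\mu\leq1$.
\end{proof}

\section{Packings, convexity and acute systems}

A family $(u_i,v_i)_{i\in[m]}$ of pairs of vectors of $\R^d$ will be called a
\textit{nonobtuse system} of size $m$ if
\begin{equation}
\label{e:system}
\ip{u_i-u_j}{v_k-v_j}\geq0\qquad(i,j,k\in[m]),
\end{equation}
with strict inequality when $i=k\neq j$. It is an \textit{acute system} if the inequality is
strict whenever $i,k\neq j$. Put $P=\conv\{v_i\}$ and $Q=\conv\{u_i\}$. Condition
\eqref{e:system} means that, for all $i$ and $j$,
\begin{equation}
\label{e:support}
\begin{split}
&\ip{u_i-u_j}{\cdot}\text{ attains its minimum on $P$ at $v_j$ and its maximum at $v_i$},\\
&\ip{\cdot}{v_i-v_j}\text{ attains its minimum on $Q$ at $u_j$ and its maximum at $u_i$}.
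\end{split}
\end{equation}
Our starting point is the packing argument of Danzer and Gr\"unbaum.

\begin{proposition}
\label{p:dg}
{\rm\cite{DG}} In a nonobtuse system, the sets $v_i+P$ lie in $2P$ and have disjoint relative
interiors, so that $m\leq2^{\dim P}$. The same is true of the sets $u_i+Q$ in $2Q$.
\end{proposition}
\begin{proof}
For $i\neq j$ the functional $\ip{u_i-u_j}{\cdot}$ is not constant on $P$. By
\eqref{e:support}, its level set through $v_i+v_j$ separates $v_i+P$ from $v_j+P$. Now compare
volumes in the affine hull of $2P$. The case of $Q$ is symmetric.
\end{proof}

We will show that if this packing is nearly perfect, then most of the points $v_i$ are matched
in pairs by one translation. As in \cite{GH-26}, the argument plays an approximate pairing
against the fact that the points cannot lie in a thin slab. The pairs in \cite{GH-26} are
nearly opposite points, and the dimension enters when they are constructed. Our pairs come
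from neighbouring tiles, and their construction in Prop.~\ref{p:tiling} does not depend on the
dimension.

Let $d\geq2$, and let $P\subseteq\R^d$ be a full-dimensional polytope, dilated so that its
surface area equals its volume. Let $Z$ be a uniform random point of $\partial P$, and let $\nn$
be the outer unit normal at $Z$. We write $s_\pm=\max(\pm s,0)$. Given $\theta\neq0$, we measure
lengths on the lines parallel to $\theta$ in units of $|\theta|$. We measure sets of such lines
by $|\theta|/\vol(P)$ times the Lebesgue measure on $\theta^\perp$. Then the lengths of the
sections of a set $U$ integrate to $\vol(U)/\vol(P)$. By projecting the facets of $P$ we see
that, for $f\geq0$, the integral of $f(\text{exit point})$ over the lines meeting $P$ is
$\E[\ip{\nn}{\theta}_+f(Z)]$. The same holds for entry points with $\ip{\nn}{\theta}_-$. In
particular the lines meeting $P$ have measure
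\[
N(\theta):=\E\ip{\nn}{\theta}_+,\qquad\text{and}\qquad N(\theta)^2\leq\E\ip{\nn}{\theta}^2 .
\]

\begin{lemma}
\label{l:chords}
For $t>0$, the lines parallel to $\theta$ which meet $P$ in a chord of length at most $t$ have
measure at most $tN(\theta)^2$.
\end{lemma}
\begin{proof}
Let $F(s)$ be the measure of the lines whose chord is longer than $s$. Then $F$ is
nonincreasing, $F(0)=N(\theta)$ and $\int_0^\infty F=1$. The chord length is a concave function
on the projection of $P$, so $F$ is log-concave by the Brunn--Minkowski inequality. With
$q=F(t)/F(0)$ we get $F(kt)\leq q^kN(\theta)$ for $k\geq1$, and so
$1\leq tN(\theta)(1+q+q^2+\ldots)$. Therefore $1-q\leq tN(\theta)$. The measure in question is
$(1-q)N(\theta)$.
\end{proof}

\begin{proposition}
\label{p:tiling}
Let $0<\eta<1$ and $\varepsilon=(10^{-4}\eta)^{16}$. Let $P$ be a full-dimensional polytope in
$\R^d$, $d\geq2$. Suppose that $m\geq(1-\varepsilon)2^d$ translates $v_i+P$ lie in $2P$ and have
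disjoint interiors. Then there is a point $y\notin P$ such that
\begin{itemize}
\item[1.] for at least $0.48\cdot2^d$ indices $a$ there is an index $a'\neq a$ with
$v_a+y\in v_{a'}+\inter P$;
\item[2.] any two nonzero vectors $z$ satisfying $\ip{z}{y}\geq\max_{x\in P}\ip{z}{x}$ form an
angle of at most $\eta$.
\end{itemize}
\end{proposition}
\begin{proof}
The statement is invariant under dilation, so we normalize $P$ as above. Put
$t=\varepsilon^{1/4}$, $\alpha=t^2$ and $\kappa=(2\pi)^{-1/2}$. Let $G,G'$ be standard Gaussian
vectors, with $Z,G,G'$ independent. Then $\E N(G)=\kappa$ and $\E N(G)^2\leq1$. Let
$\tilde\Prob$ be the probability measure with density $\kappa^{-1}\ip{\nn}{G}_+$, and let
$\tilde\E$ be its expectation. We will find $y$ among the values of
\[
Y=Z+\alpha G,
\]
which lies outside $P$ almost surely for $\tilde\Prob$.

We first consider property 1. Let $M(y)$ be the number of indices $a$ for which $a'$ exists. Fix
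$\theta\neq0$, write $N=N(\theta)$, and consider the open chords cut by the sets $v_a+\inter P$ on
the lines parallel to $\theta$. Summed over $a$, they have measure $mN$. On each line they are
disjoint, and we order them in the direction of $\theta$. We discard three kinds of chords.
\begin{itemize}
\item Those which are last on their line. Their measure is at most that of the lines meeting
$2P$, which is $2^{d-1}N$.
\item Those separated from the next chord by a gap of length at least $\alpha$. The gaps lie in
the uncovered part of $2P$, whose volume is at most $\varepsilon2^d\vol(P)$. So these chords have
measure at most $\varepsilon2^d/\alpha$.
\item Those for which the next chord has length at most $\alpha$. By Lemma \ref{l:chords}, their
measure is at most $m\alpha N^2\leq2^d\alpha N^2$.
\end{itemize}
If we add $\alpha\theta$ to the exit point of any remaining chord, we land in the next chord. Hence
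\[
\E\big[\ip{\nn}{\theta}_+M(Z+\alpha\theta)\big]\geq
2^d\big((\tfrac12-\varepsilon)N-\varepsilon/\alpha-\alpha N^2\big).
\]
Averaging over $\theta=G$ and dividing by $\kappa$, we obtain
\begin{equation}
\label{e:many}
\tilde\E M(Y)\geq2^d\big(\tfrac12-\varepsilon-2\sqrt\varepsilon/\kappa\big)\geq0.49\cdot2^d .
\end{equation}

For property 2.\ put $\varphi(y)=\Prob(y+tG'\in P)$. By separation, $\varphi(y)\leq\frac12$ for
$y\notin P$. We show that $\varphi(Y)$ is usually close to $\frac12$. Write $Y+tG'=Z+t\Theta$,
where $\Theta=G'+tG$. Under $\Prob$ the vector $\Theta$ is a centred Gaussian with covariance
$(1+t^2)I$, independent of $Z$. Let $\mathcal B$ be the event that $\ip{\nn}{\Theta}<0$ and
$Z+t\Theta\notin P$. On $\mathcal B$, the point $Z$ is the entry point of a chord in the direction
$\Theta$ of length less than $t$. By Lemma \ref{l:chords},
\[
\E\big[\ip{\nn}{\Theta}_-1_{\mathcal B}\big]\leq t\,\E N(\Theta)^2\leq2t,
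\qquad\text{so}\qquad
\Prob(\mathcal B)\leq\Prob\big(-\sqrt t<\ip{\nn}{\Theta}<0\big)+2\sqrt t\leq3\sqrt t .
\]
The density of $\tilde\Prob$ has second moment $\pi$, so
$\tilde\Prob(\mathcal B)\leq\sqrt{3\pi}\,t^{1/4}$ by the Cauchy--Schwarz inequality. Under
$\tilde\Prob$ the vector $G'$ is still standard Gaussian and independent of $(Z,G)$. As the
standard normal density is at most $\kappa$, we have
\[
\tilde\Prob(\ip{\nn}{\Theta}<0)\geq\tfrac12-\kappa t\,\tilde\E\ip{\nn}{G}=\tfrac12-\tfrac t2 .
\]
Since $\tilde\E\varphi(Y)=\tilde\Prob(Z+t\Theta\in P)\geq
\tilde\Prob(\ip{\nn}{\Theta}<0)-\tilde\Prob(\mathcal B)$, it follows that
\[
\tilde\E\big[\tfrac12-\varphi(Y)\big]\leq4t^{1/4}=4\cdot10^{-4}\eta .
\]
By Markov's inequality, $\varphi(Y)\geq\frac12-\frac{\eta}{2\pi}$ outside an event of
$\tilde\Prob$-probability at most $0.01$. As $M\leq2^d$, this event contributes at most
$0.01\cdot2^d$ to \eqref{e:many}. So there is $y\notin P$ with $M(y)\geq0.48\cdot2^d$ and
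$\varphi(y)\geq\frac12-\frac{\eta}{2\pi}$.

Finally, let $z,z'$ be as in 2., at an angle $\beta$. If $y+tG'\in P$, then $\ip{z}{G'}\leq0$ and
$\ip{z'}{G'}\leq0$. Hence $\varphi(y)\leq\frac12-\frac{\beta}{2\pi}$, and $\beta\leq\eta$.
\end{proof}

A convex body is \textit{isotropic} if its uniform distribution has mean $0$ and covariance $I$.
The \textit{oscillation} of a real function on a finite set is its maximum minus its minimum. The
next lemma is a variant of \cite[Lemma 5.2]{GH-26}. We use the facts that one-dimensional marginals
of convex bodies have log-concave densities, and that a log-concave density on $\R$ with variance
$1$ is bounded by $1$, see \cite[Lemma 5.5]{LV}.

\begin{lemma}
\label{l:spread}
Let $Q\subseteq\R^d$ be isotropic, let the translates $u_i+Q$, $i\in[m]$, lie in $2Q$ and have
disjoint interiors, and let $|\omega|=1$. Then
\begin{itemize}
\item[1.] $|\ip{u_i}{\omega}|>20$ for at most $0.01\cdot2^d$ indices $i$;
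\item[2.] on any set of at least $0.9\cdot2^d$ indices, $i\mapsto\ip{u_i}{\omega}$ has oscillation
at least $1/5$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi$ be the scalar product of $\omega$ with a uniform random point of $Q$. The packing gives,
for measurable $f\geq0$,
\begin{equation}
\label{e:marginal}
\sum_i\E f(\ip{u_i}{\omega}+\xi)\leq2^d\,\E f(2\xi).
\end{equation}

1.: Taking $f(s)=s^2$ we get $\sum_i\ip{u_i}{\omega}^2\leq4\cdot2^d$, and the claim follows.

2.: Let $\sigma$ be the oscillation, and let $q(\ell)$ be the greatest probability that $\xi$ falls in
an interval of length $\ell$. The translates of such an interval by our numbers $\ip{u_i}{\omega}$ lie
in one interval of length $\ell+\sigma$. Taking its indicator for $f$ in \eqref{e:marginal}, we get
$0.9\,q(\ell)\leq q((\ell+\sigma)/2)$. We apply this four times, starting from Chebyshev's bound
$q(4)\geq3/4$, and find
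$0.49\leq0.9^4\cdot\frac34\leq q(\frac14+\sigma)\leq\frac14+\sigma$.
\end{proof}

We can now prove the main geometric result. No attempt has been made to optimize the constant.

\begin{theorem}
\label{t:acute}
Let $c=10^{-144}$ and $d\geq2$.
\begin{itemize}
\item[1.] A nonobtuse system in $\R^d$ of size $m\geq(1-c)2^d$ contains at least $0.46\cdot2^d$
disjoint pairs of indices $(a,a')$ which have the same difference $v_{a'}-v_a\neq0$.
\item[2.] Every acute system in $\R^d$, and in particular every acute set, has size less than
$(1-c)2^d$.
\end{itemize}
\end{theorem}
\begin{proof}
1.: As $m>2^{d-1}$, both $P$ and $Q$ are full-dimensional by Prop.~\ref{p:dg}. For invertible $L$, the
substitution $u_i\mapsto L(u_i-u_0)$, $v_i\mapsto(L^T)^{-1}v_i$ preserves the products in
\eqref{e:system}. So we may assume that $Q$ is isotropic. Apply Prop.~\ref{p:tiling} to $P$ with
$\eta=10^{-5}$, so that $\varepsilon=c$. For each index $a$ which has a partner $a'$, put
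\[
z_a=u_{a'}-u_a,\qquad w_a=v_{a'}-v_a,\qquad\delta_a=\ip{z_a}{w_a}>0 .
\]
We have $y-w_a\in\inter P$. The map $a\mapsto a'$ is injective: if $a'=b'$, then
$v_b+(y-w_a)=v_a+(y-w_b)$ is interior to both $v_a+P$ and $v_b+P$, so $a=b$. By \eqref{e:support},
$\ip{z_a}{y-w_a}\geq\ip{z_a}{v_a}$, that is,
\[
\ip{z_a}{y}\geq\ip{z_a}{v_{a'}}=\max_{x\in P}\ip{z_a}{x}.
\]
Hence the vectors $z_a$ form angles of at most $\eta$ with each other.

Next we show that most $z_a$ are nearly equal. Let $\omega$ be the unit vector in the direction of one
of them, and discard every $a$ for which $|\ip{u_a}{\omega}|$ or $|\ip{u_{a'}}{\omega}|$ exceeds $20$. By
Lemma \ref{l:spread} part 1.\ and injectivity, the set $J$ of remaining indices has at least
$0.46\cdot2^d$ elements. For $a\in J$ we have $|z_a|\leq40/\cos\eta\leq41$.

Let $a,b\in J$. By \eqref{e:support}, the functional $\ip{\cdot}{w_a}$ maps $Q$ onto an interval of length
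$\delta_a$, and by isotropy its variance on $Q$ is $|w_a|^2$. Therefore
\[
\ip{z_b}{w_a}\leq\delta_a,\qquad|w_a|\leq\delta_a/2 .
\]
With $s=|z_b|/|z_a|$ we have $|z_b-sz_a|\leq41\eta$, and so
$|\ip{z_b}{w_a}-s\delta_a|\leq21\eta\delta_a$. This gives $s\leq1+21\eta$. Exchanging $a$ and $b$ gives
$s\geq1-21\eta$. It follows that
\begin{equation}
\label{e:close}
|z_a-z_b|\leq41\cdot22\,\eta\leq\tfrac1{100},\qquad\ip{z_b}{w_a}\geq(1-42\eta)\delta_a>0 .
\end{equation}
If $b=a'$, then $\ip{z_b}{w_a}=\ip{u_{b'}-u_{a'}}{w_a}\leq0$ by \eqref{e:support}, contrary to
\eqref{e:close}. So $J$ is disjoint from $J'=\{a'\mid a\in J\}$, and $J\cup J'$ has at least
$0.92\cdot2^d$ elements.

It remains to show that $\Omega:=\max_{a,b\in J}|w_a-w_b|$ is zero. This step is the counterpart, for
nearly equal differences, of \cite[Lemma 2.1]{GH-26} on nearly equal midpoints. For $a,b\in J$ we have
the identity
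\begin{equation}
\label{e:four}
\ip{z_a-z_b}{w_a-w_b}=\ip{u_b-u_a}{w_a}+\ip{u_{a'}-u_{b'}}{w_a}
+\ip{u_a-u_b}{w_b}+\ip{u_{b'}-u_{a'}}{w_b}.
\end{equation}
The left-hand side is at most $\Omega/100$ by \eqref{e:close}, and the four terms on the right are
nonnegative by \eqref{e:support}. So each of them lies in $[0,\Omega/100]$. Letting $b$ vary, we see that
for every $a\in J$ the function $i\mapsto\ip{u_i}{w_a}$ has oscillation at most $\Omega/100$ on $J$, and
also on $J'$.

Now choose $a,b\in J$ such that $w=w_a-w_b$ has norm $\Omega$. Then $i\mapsto\ip{u_i}{w}$ has oscillation
at most $2\Omega/100$ on each of $J$ and $J'$. To compare the two sets, note that $\ip{z_a}{\cdot}$ maps
$P$ onto an interval of length $\ip{z_a}{w_a}$, whence $\ip{z_a}{w}\geq0$. In the same way
$-\ip{z_b}{w}\geq0$. The sum of these two numbers is the left-hand side of \eqref{e:four}, so
\[
0\leq\ip{u_{a'}}{w}-\ip{u_a}{w}\leq\Omega/100 .
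\]
Thus $i\mapsto\ip{u_i}{w}$ has oscillation at most $\Omega/20$ on $J\cup J'$. By Lemma \ref{l:spread}
part 2.\ this oscillation is at least $\Omega/5$. Hence $\Omega=0$.

2.: Suppose that $m\geq(1-c)2^d$. As $0.46\cdot2^d>1$, the set $J$ contains two distinct indices $a,b$.
Since $w_a=w_b$, all terms in \eqref{e:four} vanish. In particular $\ip{u_b-u_a}{v_{a'}-v_a}=0$, and the
system is not acute.
\end{proof}

\section{Dimensions of the families of scalings which come from the columns}

Let $\rho(m)$ be the least rank of $A^*$ over all definite matrices $A$ with $m(A)=m$. By \eqref{e:dim}
and the remarks following it, $\rho(m)$ is also the least dimension of $W_p(A)$ over these matrices,
for each $p>0$. The link with Section 4 is provided by strict visualization itself.

\begin{proposition}
\label{p:equiv}
For integers $m\geq1$ and $d\geq0$ the following are equivalent:
\begin{itemize}
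\item[1.] there is a definite matrix $A$ with $m(A)=m$ and $\rank A^*\leq d+1$;
\item[2.] there is an acute system of size $m$ in $\R^d$.
\end{itemize}
\end{proposition}
\begin{proof}
1.$\Rightarrow$2.: Let $B=B_x$ for some $x\in S(A)$. By Theorem \ref{t:ssb} part 2., applied to the Kleene
star $B^T$, the vector $y=B^T\one$ of column sums of $B$ is a strict visualizer of $B^T$. So the matrix $H$
with entries $h_{ij}=y_ib_{ij}/y_j$ is a Kleene star of rank at most $d+1$, with $h_{ij}<1$ for $i\neq j$.
We have $\sum_iy_i^{-1}h_{ij}=1$ for every $j$, so the columns of $H$ lie in a hyperplane which misses the
origin. Hence the vectors $v_j=H_{\cdot j}-H_{\cdot1}$ span a space of dimension at most $d$. Let $u_i$ be
the orthogonal projection of $e_i$ on this space. For $i,k\neq j$ we obtain from \eqref{e:star} that
\[
\ip{u_i-u_j}{v_k-v_j}=h_{ik}-h_{ij}-h_{jk}+1\geq(1-h_{ij})(1-h_{jk})>0 .
\]

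2.$\Rightarrow$1.: For small $\varepsilon>0$ put $g_{ij}=1+\varepsilon\ip{u_i}{v_j}$ and
$a_{ij}=g_{ij}/\sqrt{g_{ii}g_{jj}}$. The matrix $A$ is positive, has unit diagonal and has rank at most
$d+1$. For $i,k\neq j$,
\[
g_{ik}g_{jj}-g_{ij}g_{jk}=\varepsilon\ip{u_i-u_j}{v_k-v_j}+O(\varepsilon^2)>0,
\]
that is, $a_{ij}a_{jk}<a_{ik}$. Hence $A=A^*$, and the case $k=i$ shows that $m(A)=m$.
\end{proof}

\begin{theorem}
\label{t:rank}
Let $p>0$, and let $c$ be the constant of Theorem \ref{t:acute}.
\begin{itemize}
\item[1.] As $A$ ranges over the definite matrices with $\dim S(A)=m$, the dimension of $W_p(A)$ takes
exactly the values $\rho(m),\rho(m)+1,\ldots,m$.
\item[2.] For $m\geq3$, the number $\rho(m)$ satisfies \eqref{e:main}.
\item[3.] If $k\geq2$ and $(1-c)2^k\leq m\leq2^k+1$, then $\rho(m)=k+2$.
\end{itemize}
\end{theorem}
\begin{proof}
We may take $p=1$. By Prop.~\ref{p:equiv}, $\rho(m)-1$ is the least $d$ for which $\R^d$ contains an acute
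system of size $m$. In particular $\rho$ is nondecreasing.

1.: We have $\rho(m)\leq\rank A^*=\rank B_x\leq m$. Direct sums with identity matrices show that
$\rho(j+1)\leq\rho(j)+1$, and that the value $\rho(j)+m-j$ is taken for each $j\in[m]$. As $j$ grows, these
values descend from $m$ to $\rho(m)$ in steps of $0$ or $1$.

2.\ and 3.: An acute system of size $m\geq3$ requires $d\geq2$ by Prop.~\ref{p:dg}, and then $m<(1-c)2^d$ by
Theorem \ref{t:acute}. This gives the lower bounds. By \cite[Theorem 1]{GH-19}, $\R^d$ contains an acute set
of $2^{d-1}+1$ points for each $d\geq2$. Its subsets, taken with $u_i=v_i$, give the upper bounds.
\end{proof}

Since $u_i=v_i$ in the last step, the upper bound in \eqref{e:main} is achieved by Kleene stars which are
entrywise positive, symmetric and positive semidefinite.

The log-convex combinations lead to nonobtuse systems, and here the answer is exact for all $m$.

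\begin{theorem}
\label{t:log}
The least dimension of $W_0(A)$, over all irreducible definite matrices with $\dim S(A)=m$, is
$\lceil\log_2m\rceil+1$.
\end{theorem}
\begin{proof}
Put $\ell_{ij}=\log a^*_{ij}$. Let $v_k$ be the orthogonal projection of $\ell_{\cdot k}-\ell_{\cdot1}$ on
$\one^\perp$, and let $d$ be the dimension of the span of the $v_k$. The affine hull of $\log W_0(A)$ is
parallel to the span of $\one$ and the $v_k$, so $\dim W_0(A)=d+1$. Let $u_i$ be the orthogonal projection of
$e_i$ on the span of the $v_k$. By \eqref{e:star},
\[
\ip{u_i-u_j}{v_k-v_j}=\ell_{ik}-\ell_{ij}-\ell_{jk}\geq0,
\]
and the inequality is strict if $i=k$ is not in the class of $j$. Choosing one index in each class we get a
nonobtuse system of size $m$, and $m\leq2^d$ by Prop.~\ref{p:dg}.

Conversely, let $d=\lceil\log_2m\rceil$, take distinct $q_1,\ldots,q_m\in\{-1,1\}^d$, and put
$a_{ij}=\exp(\ip{q_i}{q_j}-d)$. Then $-\log a_{ij}$ is twice the Hamming distance between $q_i$ and $q_j$, so
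$A=A^*$ and $m(A)=m$. The differences of the columns of $(\log a_{ij})$ span at most $d$ dimensions, so
$\dim W_0(A)\leq d+1$.
\end{proof}

We have not determined $\rho(m)$ for every $m$. By Prop.~\ref{p:equiv}, the upper bound in \eqref{e:main} is
always exact if and only if no acute system in $\R^d$ has more than $2^{d-1}+1$ members. This remains open,
also for acute sets.

Small values can be listed. The points $v_i$ of an acute system form a strictly antipodal set, and such a set
in $\R^3$ has at most five points by a theorem of Gr\"unbaum \cite{Gru}. Together with Theorem \ref{t:rank}
this gives
\[
\rho(1),\ldots,\rho(9)=1,\ 2,\ 3,\ 4,\ 4,\ 5,\ 5,\ 5,\ 5 .
\]
So the example of rank $5$ in \cite{SSB}, adapted there from \cite{JS-99}, has the least possible rank for
$m=6$, and the first loss of dimension occurs at $m=5$. An instance is
\[
A=A^*=
\begin{pmatrix}
1&1/2&1/2&2/3&2/3\\
1/2&1&1/2&2/3&2/3\\
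1/2&1/2&1&2/3&2/3\\
3/4&3/4&3/4&1&1/2\\
3/4&3/4&3/4&1/2&1
\end{pmatrix},
\]
which is diagonally similar to the singular matrix arising from the graph $K_{3,2}$ in \cite{Lei}. All its
columns are orthogonal to $(3,3,3,-4,-4)^T$. Hence the strict visualizer $\one$ is not a linear combination of
them, although by Theorem \ref{t:converse} it belongs to $W_p(A)$ for every $p\geq5$.

\end{document}
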